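\documentclass[3p,11pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Liouville theorem for a semilinear Ornstein-Uhlenbeck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fabisiak and Sier\.z\k{e}ga proved that the equation
\[
\Delta w-\frac12\la x,\nabla w\ra-\frac{\lambda}{p-1}w+|w|^{p-1}w=0
\]
has no nonconstant bounded entire solutions when $\lambda\leq1$ and $p>1$ does not exceed the Sobolev exponent, and no radial ones when $p$ is critical, $n\geq4$ and $\frac{3n}{2(n-1)}\leq\lambda\leq2$. A short and elementary proof of both statements is given. It rests on an ordinary differential equation for the Gaussian mean of $w^2$, viewed as a function of the variance, and involves neither special functions nor estimates of boundary integrals.
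\end{abstract}

\begin{keyword}
Liouville theorem\sep Ornstein-Uhlenbeck operator\sep Gaussian means\sep Rellich-Pohozaev identity
\end{keyword}

\end{frontmatter}

\section{Introduction}
This note concerns the equation
\begin{equation}\label{eq}
\Delta w-\frac12\la x,\nabla w\ra-\frac{\lambda}{p-1}w+|w|^{p-1}w=0\quad\mbox{on}\quad\R^n,
\end{equation}
with real parameters $\lambda$ and $p>1$. A function $w\in C^2(\R^n)$ for which \eqref{eq} holds at every point is called an entire solution; it may change sign. The Sobolev exponent is $p_S=\frac{n+2}{n-2}$ if $n\geq3$ and $p_S=\infty$ if $n\leq 2$.

For $\lambda=1$, solutions of \eqref{eq} are the profiles of backward self-similar solutions of $u_t-\Delta u=|u|^{p-1}u$. Giga and Kohn \cite{GK} showed that, for $p\leq p_S$, the only bounded profiles are the constant ones. Giga \cite{G} then let $\lambda$ vary. He found nonconstant bounded solutions for $\lambda>1$ and $p<p_S$, while for $\lambda<1$ he obtained the following conditional result.

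\subsection{The conditional result of \cite{G}}
\emph{If $0\leq\lambda\leq1$ and $1<p\leq p_S$, then a bounded entire solution of \eqref{eq} which is positive, radial and nonincreasing is constant.}

\medskip
The extra hypotheses serve to ensure that
\begin{equation}\label{giga}
\frac{\mathrm d}{\mathrm d\varepsilon}\bigg|_{\varepsilon=1}\int_{\R^n}w(\varepsilon x)^2\,\e^{-|x|^2/4}\dd x\leq0.
\end{equation}
Another conditional result, for solutions in $H^1(\R^n)$ and a restricted range of parameters, appears in \cite[p.\,97]{PTW}. The problem was settled by Fabisiak and Sier\.z\k{e}ga \cite{FS}, who also reached part of the critical regime with $\lambda>1$. Their result reads as follows.

\subsection{The Liouville Theorem}
\emph{A bounded entire solution $w$ of \eqref{eq} is constant in each of the following situations:}
\begin{enumerate}[a)]
\item \emph{$1<p\leq p_S$ and $\lambda\leq1$;}
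\item \emph{$n\geq4$, $p=p_S$, $\frac{3n}{2(n-1)}\leq\lambda\leq2$ and $w$ is radial.}
\end{enumerate}

The proof in \cite{FS}, the only one we know of, is a Rellich-Pohozaev argument with multipliers built from Kummer functions. The signs in the resulting identity are read off from special relations between these functions. Moreover, the multipliers generally decay only like a power of $|x|$, so the boundary integrals have to be controlled along carefully selected spheres, with a further argument at $\lambda=0$.

Our aim is to prove the whole theorem without these steps. We use Gaussian weights only, but of every width. Three applications of the divergence theorem give a differential equation in the width, and an integrating factor finishes the proof. No earlier result on \eqref{eq} and no regularity theory is needed.

The multipliers $w$ and $\la x,\nabla w\ra$, and the elimination of $|w|^{p+1}$ between them, come from \cite{GK,G,FS}. The dilated integral in \eqref{giga} is Giga's. Varying the width of the Gaussian against a fixed self-similar object is a device of Colding and Minicozzi \cite{CM} in mean curvature flow, which Wang, Wei and Wu \cite{WWW} applied to \eqref{eq} with $\lambda=1$ and $p>p_S$. What we add is the differential equation \eqref{ode} below and its use for $\lambda\neq1$.

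In the Preliminaries we set up the notation and explain the idea. Section \ref{s:thm} states three propositions and deduces the theorem from them, and Section \ref{s:proofs} proves the propositions. The Discussion relates our argument to the multipliers of \cite{FS} and comments on the hypotheses.

\section{Preliminaries}
\subsection{Notational conventions}
Throughout, $w$ is a bounded entire solution of \eqref{eq} and $B_r$ is the ball of radius $r$ about the origin. We put
\[
f(s)=|s|^{p-1}s-\frac{\lambda}{p-1}s,\qquad F(s)=\frac{|s|^{p+1}}{p+1}-\frac{\lambda s^2}{2(p-1)},
\]
so that $F'=f$ and $\Delta w=\frac12\la x,\nabla w\ra-f(w)$. The Gaussian mean of a function $u$ on $\R^n$ is the function of $t>0$ given by
\[
[u](t)=\int_{\R^n}u\,G_t\dd x,\qquad G_t(x)=(4\pi t)^{-n/2}\e^{-|x|^2/(4t)}.
\]
A prime on a function of $t$ denotes the derivative in $t$. Four means will recur:
\[
H=\big[w^2\big],\qquad D=\big[|\nabla w|^2\big],\qquad N=\big[|x|^2|\nabla w|^2\big],\qquad R=\big[\la x,\nabla w\ra^2\big].
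\]
Since $[1]=1$, we have $0\leq H\leq\sup w^2$. A continuous function or vector field $u$ is called \emph{admissible} if $|u|\leq C(1+|x|)^k(1+|\nabla w|^2)$ on $\R^n$ for some constants $C$ and $k$.

\subsection{Widening the Gaussian}
The arguments of \cite{GK,G} take place at $t=1$. There the Rellich-Pohozaev identity says that, for $p\leq p_S$ and nonconstant $w$,
\[
(1-\lambda)H'(1)>0.
\]
This is absurd if $\lambda=1$. If $\lambda<1$ it contradicts \eqref{giga}, which is just the inequality $H'(1)\leq0$. Rather than look for a reason why \eqref{giga} should hold, we accept that $H$ starts to increase and follow it for $t>1$. The same computation gives
\[
(t-1)H''+(1-\lambda)H'>0\quad\mbox{for all}\quad t\geq1,
\]
and for $0\leq\lambda<1$ no bounded function can satisfy this inequality.

\section{The Liouville theorem}\label{s:thm}
The first two propositions hold for all $n\geq1$, $p>1$ and $\lambda\in\R$. The third is a fact of one-variable calculus.

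\begin{prop}\label{p:calc}
If $u$ is an admissible function, then $[u]$ is finite and smooth on $(0,\infty)$, and
\begin{equation}\label{dt}
[u]'=\frac{1}{4t^2}\big[|x|^2u\big]-\frac{n}{2t}[u].
\end{equation}
If $V$ is a $C^1$ vector field such that $V$ and $\nabla\cdot V$ are admissible, then
\begin{equation}\label{div}
[\nabla\cdot V]=\frac1{2t}\big[\la x,V\ra\big].
\end{equation}
\end{prop}

\begin{prop}\label{p:id}
For all $t>0$ we have
\begin{equation}\label{first}
[wf(w)]=D+\frac{t-1}{2}H'
\end{equation}
and
\begin{equation}\label{ode}
(t-1)H''+(1-\lambda)H'=S:=\frac{n+2-(n-2)p}{2t}D+\frac{p-1}{4t^2}N+\frac{(p+1)(t-1)}{2t^2}R.
\end{equation}
Furthermore,
\begin{equation}\label{finite}
\int_1^\infty\frac{D+R}{t}\dd t<\infty.
\end{equation}
\end{prop}

\begin{prop}\label{p:ode}
Suppose that $a\geq0$ and that $y\in C^1([1,\infty))$ satisfies $(t-1)y'+ay>0$ on $[1,\infty)$. Then $y>0$ on $(1,\infty)$ and $y(t)\geq y(2)(t-1)^{-a}$ for $t\geq2$. In particular, $\int_2^\infty y\dd t=\infty$ if $a\leq1$.
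\end{prop}

\begin{proof}[Proof of the Liouville Theorem]
Assume that $w$ is not constant. Then $\nabla w\neq0$ on an open set, so $N>0$. The condition $p\leq p_S$ gives $n+2-(n-2)p\geq0$. Therefore $S>0$ on $[1,\infty)$.

\subsubsection*{\bf Case of $0\leq\lambda\leq1$:}
By \eqref{ode}, Proposition \ref{p:ode} applies to $y=H'$ with $a=1-\lambda\in[0,1]$. Hence $\int_2^\infty H'\dd t=\infty$, which is impossible as $H$ is bounded.

\subsubsection*{\bf Case of $\lambda<0$:}
The same application of Proposition \ref{p:ode} gives $H'>0$ on $(1,\infty)$. Now $wf(w)\geq\frac{|\lambda|}{p-1}w^2$, so dividing \eqref{first} by $t$ we get
\[
\frac{|\lambda|}{p-1}\,\frac{H(1)}{t}\leq\frac{[wf(w)]}{t}\leq\frac Dt+\frac{H'}2\quad\mbox{for}\quad t>1.
\]
The right-hand side is integrable over $(1,\infty)$, by \eqref{finite} and the boundedness of $H$. The left-hand side is not, since $H(1)>0$.

\subsubsection*{\bf Case of radial $w$, $n\geq4$, $p=p_S$ and $\frac{3n}{2(n-1)}\leq\lambda\leq2$:}
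Here $R=N>0$, $p-1=\frac4{n-2}$ and $p+1=\frac{2n}{n-2}$. Thus
\[
S=J+(n-1)\frac{t-1}{t}J,\quad\mbox{where}\quad J:=\frac{R}{(n-2)t}>0.
\]
The lower bound on $\lambda$ is equivalent to $(n-1)(\lambda-1)\geq\frac{n+2}2$. Together with \eqref{dt} it yields
\begin{equation}\label{T}
T:=J'+\frac{(n-1)(\lambda-1)}{t}J\geq J'+\frac{n+2}{2t}J=\frac{\big[|x|^2\la x,\nabla w\ra^2\big]}{4(n-2)t^3}>0.
\end{equation}
Set $Z=(\lambda-1)H'+J$. By \eqref{ode},
\[
(t-1)Z'+(1-\lambda)Z=(\lambda-1)(S-J)+(t-1)J'=(t-1)T.
\]
As $\lambda>1$, this forces $Z(1)=0$. Hence $Z=(t-1)y$ with $y$ smooth on $(0,\infty)$, and
\[
(t-1)y'+(2-\lambda)y=T>0,
\]
first for $t\neq1$ and then, by continuity, for $t=1$. Proposition \ref{p:ode} with $a=2-\lambda\in[0,1)$ gives $y>0$ and $\int_2^\infty y\dd t=\infty$. Since $Z\geq y$ for $t\geq2$, also $\int_2^\infty Z\dd t=\infty$. However, for every $b>2$,
\[
\int_2^bZ\dd t\leq(\lambda-1)\sup w^2+\frac1{n-2}\int_2^\infty\frac Rt\dd t,
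\]
and the right-hand side is finite by \eqref{finite}. This contradiction completes the proof.
\end{proof}

\section{Proofs of Propositions \ref{p:calc} through \ref{p:ode}}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:calc}]
For $r\geq1$ take $\chi\in C_c^\infty(B_{2r})$ with $0\leq\chi\leq1$, $\chi=1$ on $B_r$ and $|\nabla\chi|\leq2$. We test \eqref{eq} with $\chi^2w$ and use Young's inequality and the boundedness of $w$:
\[
\int\chi^2|\nabla w|^2=\int\chi^2wf(w)-\int w\Big\la\chi\nabla w,\,2\nabla\chi+\frac{\chi x}{2}\Big\ra\leq\frac12\int\chi^2|\nabla w|^2+Cr^{n+2},
\]
with $C$ independent of $r$. So $\int_{B_r}|\nabla w|^2$ grows at most polynomially in $r$. Summing over the shells $B_{j+1}\setminus B_j$, we see that $u\,\e^{-c|x|^2}$ is integrable for every admissible $u$ and every $c>0$. We may therefore differentiate $[u]$ under the integral sign any number of times, and \eqref{dt} follows from $\partial_tG_t=\big(\frac{|x|^2}{4t^2}-\frac n{2t}\big)G_t$.

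Next, the field $W=VG_t$ and its divergence $\big(\nabla\cdot V-\frac1{2t}\la x,V\ra\big)G_t$ are both integrable. Letting $r\to\infty$ in
\[
\Big|\int\chi\,\nabla\cdot W\Big|=\Big|\int\la\nabla\chi,W\ra\Big|\leq2\int_{\R^n\setminus B_r}|W|
\]
gives \eqref{div}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:id}]
Let $q=\frac12|\nabla w|^2-F(w)$ and $E=[q]$. Using the equation to replace $\Delta w$, we compute
\begin{align*}
\nabla\cdot\big(w^2x\big)&=nw^2+2w\la x,\nabla w\ra,\\
\nabla\cdot(w\nabla w)&=|\nabla w|^2+\tfrac12w\la x,\nabla w\ra-wf(w),\\
\nabla\cdot\big(\la x,\nabla w\ra\nabla w-qx\big)&=|\nabla w|^2+\la x,\nabla w\ra\big(\Delta w+f(w)\big)-nq\\
&=|\nabla w|^2+\tfrac12\la x,\nabla w\ra^2-nq.
\end{align*}
All three fields are $C^1$, and they and their divergences are admissible. We apply \eqref{div} to each in turn.

The first field gives $nH+2[w\la x,\nabla w\ra]=\frac1{2t}[|x|^2w^2]$. By \eqref{dt} this means that $[w\la x,\nabla w\ra]=tH'$. The second field then gives
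\[
D+\frac t2H'-[wf(w)]=\frac12H',
\]
which is \eqref{first}. The third gives $D+\frac12R-nE=\frac1{2t}R-\frac1{2t}[|x|^2q]$, which by \eqref{dt} is the same as
\begin{equation}\label{energy}
-2tE'=D+\frac{t-1}{2t}R.
\end{equation}
Now $E\geq-\sup F(w)>-\infty$. Dividing \eqref{energy} by $t$ and integrating over $(2,\infty)$, where $\frac{t-1}{2t}\geq\frac14$, we obtain \eqref{finite}; the interval $[1,2]$ contributes a finite amount by continuity.

Finally, $2(p+1)F(s)=2sf(s)-\lambda s^2$, so \eqref{first} shows that
\[
2(p+1)E=(p+1)D-2[wf(w)]+\lambda H=(p-1)D-(t-1)H'+\lambda H.
\]
Differentiating, we find
\[
(t-1)H''+(1-\lambda)H'=(p-1)D'-2(p+1)E'.
\]
It remains to substitute $D'=\frac{N}{4t^2}-\frac{nD}{2t}$ from \eqref{dt} and $E'$ from \eqref{energy}. The result is \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ode}]
At $t=1$ the hypothesis reads $ay(1)>0$, so $a=0$ cannot occur. The function $(t-1)^ay$ thus tends to zero as $t\downarrow1$, and for $t>1$ its derivative $(t-1)^{a-1}\big((t-1)y'+ay\big)$ is positive. It is therefore positive on $(1,\infty)$ and at least $y(2)$ on $[2,\infty)$.
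\end{proof}

\section{Discussion}
Nothing in this section is used in the proof above.

The Kummer functions of \cite{FS} can be recovered from our integrating factor. Let $0\leq\lambda<1$. Substituting $s=1/t$ and using Euler's integral and Kummer's transformation for the confluent hypergeometric function $M$ \cite[13.2.1 and 13.1.27]{AS}, one finds
\[
\int_1^\infty(t-1)^{-\lambda}\,\frac{xG_t(x)}{t}\dd t=c_{n,\lambda}\,x\,M\Big(1-\lambda,\frac n2+1,\frac{|x|^2}4\Big)\e^{-|x|^2/4},\qquad c_{n,\lambda}>0.
\]
Up to the constant, this is the vector field $\Phi_\lambda$ constructed in \cite{FS}. Likewise, \eqref{ode} is what the general identity of \cite[Proposition 1]{FS} becomes for the field $xG_t/t$. The two proofs thus draw on the same information, and the gain lies in not carrying out the integration in $t$. Each Gaussian decays fast enough to leave no boundary terms, the signs in \eqref{ode} are evident, and the behaviour of $w$ at infinity enters mainly through the trivial bound on $H$.

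The proof also shows how far boundedness can be relaxed at no extra cost. Proposition \ref{p:calc} and the identities \eqref{first} and \eqref{ode} hold for solutions of polynomial growth; only the power $r^{n+2}$ in their proofs changes. If $0<\lambda<1$ and $p\leq p_S$, then Proposition \ref{p:ode} gives $H(t)\geq ct^\lambda$ with $c>0$ for any such nonconstant solution and all large $t$. Since $H(t)=\int w(\sqrt t\,x)^2G_1\dd x$, it follows that in this range every entire solution with $w=o(|x|^\lambda)$ at infinity is constant.

Lastly, radial symmetry cannot be removed from part b). The Sobolev exponent of $\R^n$ is subcritical in $\R^{n-1}$, so for $\lambda>1$ the existence result of \cite{G} provides nonconstant bounded solutions that depend on $n-1$ variables only. For radial solutions the two ends of the interval in b) have separate origins: the lower one is needed in \eqref{T}, and the upper one is the requirement $a\geq0$ of Proposition \ref{p:ode}. Our argument does not decide what happens to radial solutions for the remaining values of $\lambda>1$, a question raised in \cite{FS}.

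\begin{thebibliography}{9}

\bibitem{AS}
M.~Abramowitz and I.\,A.~Stegun (eds.),
\emph{Handbook of Mathematical Functions},
National Bureau of Standards, Washington, 1964.

\bibitem{CM}
T.\,H.~Colding and W.\,P.~Minicozzi II,
Generic mean curvature flow I; generic singularities,
\emph{Ann. of Math.} 175 (2012), 755--833.

\bibitem{FS}
M.~Fabisiak and M.~Sier\.z\k{e}ga,
Optimal Liouville theorem for a semilinear Ornstein-Uhlenbeck equation,
arXiv:2207.07207 (2022).

\bibitem{G}
Y.~Giga,
On elliptic equations related to self-similar solutions for nonlinear heat equations,
\emph{Hiroshima Math. J.} 16 (1986), 539--552.

\bibitem{GK}
Y.~Giga and R.\,V.~Kohn,
Asymptotically self-similar blow-up of semilinear heat equations,
\emph{Comm. Pure Appl. Math.} 38 (1985), 297--319.

\bibitem{PTW}
L.\,A.~Peletier, D.~Terman and F.\,B.~Weissler,
On the equation $\Delta u+\frac12x\cdot\nabla u+f(u)=0$,
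\emph{Arch. Rational Mech. Anal.} 94 (1986), 83--99.

\bibitem{WWW}
K.~Wang, J.~Wei and K.~Wu,
$F$-stability, entropy and energy gap for supercritical Fujita equation,
arXiv:2407.20035 (2024).

\end{thebibliography}

\end{document}
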